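\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fill}{\textsc{Fill}}

\title{The Price of Deletion Robustness in\\ Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In deletion robust submodular maximization, a dataset is compressed into a small summary, from which a valuable independent set of a rank-$k$ matroid must be recovered after an adversary deletes $d$ elements. For monotone objectives, the best known polynomial-time approximation factors with near-linear summaries are $3.582$ for matroids and $2$ for cardinality constraints, and the classical factor $e/(e-1)\approx1.582$ had not been ruled out. We prove that for cardinality constraints the optimal polynomial-time factor in the value oracle model is exactly
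\[
\alpha^*=\frac{4e-5+\sqrt{8e^2-28e+25}}{4e-6}=1.7856\ldots
\]
For general matroids we give a $1.971$-approximation and prove that $1.941$ is impossible. Thus robustness has a price, and the price is strictly higher for matroids. Our summaries have the optimal size $O_\eps(k+d)$ and withstand an adaptive adversary, who sees the summary before deleting. Our lower bounds hold even against an oblivious adversary, for summaries that contain a small constant fraction of the dataset, and for algorithms that make $2^{o(k)}$ queries.
\end{abstract}

\section{Introduction}

Many selection tasks in machine learning, such as data summarization and recommendation, ask for a feasible set that maximizes a monotone submodular function. The simplest notion of feasibility is a bound $k$ on the cardinality, that is, a uniform matroid. General matroids can also express requirements such as a quota for each category of items. On a fixed dataset the two problems are equally hard. Both admit an $e/(e-1)$-approximation in polynomial time \citep{CCPV11}, and a better factor needs exponentially many value queries \citep{NW78}.

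Datasets, however, do not stay fixed. Items are withdrawn, and users ask for their records to be erased, often after the bulk of the data has been discarded. In this work we study how much approximation an efficient algorithm must give up to be ready for such deletions.

\subsection{The Deletion Robust Approach}

We use the two-phase model of \citet{MBNTC17} and \citet{KZK18}. In Phase I the algorithm sees the ground set $V$ and a parameter $d$, and keeps a summary $W\subseteq V$. An adversary then deletes a set $D$ of at most $d$ elements. In Phase II the algorithm returns a feasible subset of $W\setminus D$, which is compared with the best feasible subset of $V\setminus D$. The adversary is \emph{oblivious} if $D$ is fixed in advance, and \emph{adaptive} if $D$ may depend on the outcome of Phase I.

\citet{DFLNZ22,DFLNZ25} observed that a constant factor requires $|W|=\Omega(k+d)$, and gave the first algorithms for general matroids that come within a logarithm of this size. For monotone objectives their factor is $2+e/(e-1)\approx 3.582$, against an oblivious adversary. They call the loss with respect to the non-robust problem the \emph{price of robustness}. For cardinality constraints, \citet{KZK18} obtain a factor $2$, and \citet{FNSZ23} obtain $1.946$ with a summary of size $O(kd)$.

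Three questions remain. What is the true price of robustness, and is it positive at all? Is it higher for matroids than for cardinality constraints? Can a near-linear summary for a matroid withstand an adaptive adversary?

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Reference & Matroid & Adversary & Approximation & Summary size\\
\midrule
\citet{MBNTC17} & Uniform & Adaptive & $O(1)$ & $\tilde O(k+d)$\\
\citet{KZK18} & Uniform & Oblivious & $2+\eps$ & $O(k+d\log k)$\\
\citet{FNSZ23} & Uniform & Adaptive & $1.946$ & $O(kd)$\\
Theorem~\ref{thm:alg} (this work) & Uniform & Adaptive & $\alpha^*+\eps$ & $O(k+d)$\\
Corollary~\ref{cor:uniform} (this work) & Uniform & Oblivious & $\alpha^*-\eps$ impossible & $o(|V|)$\\
\midrule
\citet{MKK17} & General & Adaptive & $3.147$ & $\tilde O(kd)$\\
\citet{DFLNZ25} & General & Oblivious & $3.582+\eps$ & $O(k+d\log k)$\\
\citet{ZTG22} & General & Oblivious & $4+\eps$ & $O(k+d)$\\
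Theorem~\ref{thm:alg} (this work) & General & Adaptive & $1.971$ & $O(k+d)$\\
Corollary~\ref{cor:partition} (this work) & Partition & Oblivious & $1.941$ impossible & $o(|V|)$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time results for monotone objectives and fixed $\eps>0$, where $\alpha^*\approx1.786$. The factor $3.147$ uses the algorithm of \citet{FLNSZ22} as a subroutine.}
\label{tab:results}
\end{table}

\subsection{Our Results}

We address these questions for monotone objectives in the centralized setting; see Table~\ref{tab:results}.

For cardinality constraints we determine the price of robustness exactly. A polynomial-time algorithm achieves a factor $\alpha^*+\eps$ with a summary of $(k+d)\cdot\mathrm{poly}(1/\eps)$ elements, against an adaptive adversary. A factor $\alpha^*-\eps$ requires either exponentially many value queries or a summary with a constant fraction of all the elements, already for $d=O(k)$ oblivious deletions. In other words, robustness lowers the attainable fraction of the optimum from $1-1/e\approx0.632$ to $1/\alpha^*\approx0.560$. Neither an adaptive adversary nor a restriction to linear size lowers it any further.

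For general matroids we obtain a factor $1.971$ with a summary of size $O(k+d)$, again against an adaptive adversary. To our knowledge, no constant factor was known against this adversary with a near-linear summary. We also show that $1.941$ is impossible for partition matroids. We do not determine the optimal factor for matroids, but the two bounds differ by less than $1.6\%$, and they separate matroids from cardinality constraints.

The same bounds hold for efficient two-player protocols that communicate by forwarding elements (Corollary~\ref{cor:players}). For cardinality constraints, this raises the fraction $0.514$ of \citet{FNSZ23} to its optimal value.

\subsection{Our Techniques}

Earlier near-linear summaries for matroids hide their solution by random sampling, which does not help against an adaptive adversary. We work with fractional solutions and bound the \emph{value} that each element may carry. A thin greedy layer first fixes a weight $w_i$ for each element $i$. We then allow only points $x$ with $w_ix_i\le\eps v/d$, where $v$ is a lower bound on the optimum. Every such point survives every set of deletions. Moreover, a greedy pass under these caps touches only $O_\eps(k+d)$ elements.

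To obtain the approximation factor, split the optimum into the part $R$ that was kept and the part $L$ that was lost. Phase I has to prepare a substitute for $L$ without knowing $R$. It computes a stationary point $x$ of a potential that evaluates the objective along the ray through $x$, up to about three times the feasible scale. Phase II has to find a substitute for $R$, and to decide which part of $x$ to give up to make room for it. We make both choices at once by online gradient ascent. One inequality (Lemma~\ref{lem:key}) combines the guarantees of the two phases.

In our hard instances, $L$ looks like a typical set unless many ``special'' surviving elements are present. During Phase I these survivors are hidden among the elements that will be deleted, so $L$ is discarded. During Phase II, the set $R$ is still hidden among the survivors. For partition matroids we also hide which parts $R$ will occupy.

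\subsection{Related Work}

\citet{OSU18} study robustness when the solution itself is fixed before the deletions. In the two-phase model, \citet{MKK17} keep $d+1$ disjoint solutions, and \citet{AMYZ19} handle adaptive deletions under knapsack constraints. \citet{DFLNZ25} also treat non-monotone objectives and streams. \citet{FNSZ23} obtain a factor $3/2$ for cardinality constraints in exponential time, so our lower bound has to restrict the number of queries. Our factors cannot be achieved in one streaming pass with near-linear memory, even without deletions \citep{FNSZ23,HMM26}.

The closest lower bound is due to \citet{FZT26}. They prove that $2-\sqrt2\approx 0.586$ is the optimal fraction, with polynomially many queries, for maintaining a solution under insertions with constant recourse. The same constant appears for composable coresets \citep{MZ15} and in a streaming lower bound \citep{HKMY22}. Our tangent-line argument, and the linear and quadratic functions of Corollary~\ref{cor:uniform}, have counterparts in these papers. In the model of \citet{FZT26}, the element that exposes the optimum cannot be queried before it arrives. Here all elements can be queried from the start, and the constant reflects the computational limits of both phases.

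We borrow several other ideas. Our caps are a fractional analogue of the sampling rule of \citet{ZTG22}, who pick elements with probability inversely proportional to their marginal value. A preliminary greedy phase that controls the total weight of independent sets appears in \citet{BFS17}. Non-oblivious potentials for submodular maximization are due to \citet{FW14}, and the exponential weighting in our Phase II is the continuous version of \citet{ZDCHY22}. Our lower bound uses the hiding technique of \citet{NW78} and the smoothing technique of \citet{Von13}.

\section{Problem formulation and preliminary results}

Let $f:2^V\to\Rp$ be monotone and submodular with $f(\emptyset)=0$, and let $n=|V|$. We write $f(i\mid S)=f(S\cup\{i\})-f(S)$. Let $\cM$ be a matroid on $V$ with rank function $r$ and rank $k\ge 1$; we assume that loops have been discarded. We access $f$ and $\cM$ through value and independence oracles. For a vector $x$, let $x(S)=\sum_{i\in S}x_i$, let $|x|$ be the sum of all its coordinates, and let $x_{-D}$ be $x$ with the coordinates in $D$ set to zero. Vectors are compared coordinatewise. The matroid polytope is
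\[
P=\{x\in\Rp^V : x(S)\le r(S)\text{ for all }S\subseteq V\}.
\]

\subsection{The Deletion Robust Model}

Let $d\ge1$, and let $\OPT_D$ be the largest value of an independent subset of $V\setminus D$. Phase I outputs a summary $W$ and some auxiliary information. Phase II receives these and $D$, and outputs an independent set $S_D\subseteq W\setminus D$. The algorithm is an \emph{$\alpha$-approximation against an oblivious adversary} if
\begin{equation}\label{eq:def}
\OPT_D\le\alpha\cdot\E[f(S_D)]\qquad\text{for all $D\subseteq V$ with $|D|\le d$.}
\end{equation}
It is an \emph{$\alpha$-approximation against an adaptive adversary} if, with high probability, the outcome of Phase I is such that \eqref{eq:def} holds with the expectation taken over Phase II alone. Our failure probability is at most $\eps2^{-n}$, where $\eps$ is the precision parameter, so the second guarantee implies the first up to $O(\eps)$.

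Our algorithm stores $\mathrm{poly}(1/\eps)$ numbers per element of $W$, and its Phase II queries only subsets of $W\setminus D$. Our lower bounds allow unlimited auxiliary information, and queries to arbitrary subsets of $V$ in both phases.

\subsection{Preliminary Results}

We need three standard tools. The first is a continuous extension of $f$. For $x\in\Rp^V$, let the random set $\mathsf X(x)$ contain each $i$ independently with probability $1-e^{-x_i}$. For $R\subseteq V$ define
\[
F_R(x)=\E[f(\mathsf X(x)\cup R)],\qquad F=F_\emptyset .
\]

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $x\in\Rp^V$ and $L,R\subseteq V$.
\begin{itemize}
\item[(i)] $\nabla F_R$ is nonnegative and nonincreasing in $x$. Also $\nabla F_R\le\nabla F$, $F\le F_R$ and $\partial_iF\le f(i)$.
\item[(ii)] $\partial_iF(x+s\one_i)=e^{-s}\partial_iF(x)$ for $s\ge0$.
\item[(iii)] $F_{L\cup R}(x)\le F_R(x)+\ip{\nabla F(x)}{\one_L}$.
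\item[(iv)] If $(1-e^{-x_i})_{i\in V}\in P$, and in particular if $x\in P$, one can sample in polynomial time an independent set $S\subseteq\supp(x)$ with $\E[f(S)]\ge F(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $F_R$ is affine in each $e^{-x_i}$, and $\partial_iF_R(x)=\E[f(i\mid\mathsf X(x)\cup R)]$. Together with monotonicity and submodularity, this gives (i)--(iii). Item (iv) is pipage rounding \citep{CCPV11}.
\end{proof}

The second tool is a fractional form of the multiple exchange property.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $L,R$ be disjoint sets with $L\cup R$ independent, and let $x\in P$. There is a vector $0\le p\le x$ with $p+\one_R\in P$ and $x-p+\one_L\in P$.
\end{lemma}
\begin{proof}
Let $P_R$ be the polymatroid with rank function $r(S\cup R)-|R|$. If $p\in P_R$, then $p(S)+|S\cap R|\le r(S\cup R)-|R\setminus S|\le r(S)$, so $p+\one_R\in P$. Define $P_L$ in the same way. The Minkowski sum of two polymatroids is the polymatroid of the sum of their rank functions \citep[Chapter~44]{Sch03}. By submodularity,
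\[
r(S\cup R)-|R|+r(S\cup L)-|L|\ \ge\ r(S)+r(S\cup L\cup R)-|L\cup R|\ \ge\ r(S).
\]
Hence $x\in P_R+P_L$.
\end{proof}

The third tool is the regret bound of \citet{Zin03}.

\begin{lemma}[Gradient Ascent Lemma]\label{lem:ogd}
Let $\cK\subseteq[0,1]^m$ be closed and convex, and let $h_1,\dots,h_N\in[-b,b]^m$ be arbitrary. Let $\xi_1\in\cK$, and let $\xi_{j+1}$ be the Euclidean projection of $\xi_j+h_j/(b\sqrt N)$ on $\cK$. For every $\xi\in\cK$ there is $j\le N$ with $\ip{h_j}{\xi-\xi_j}\le mb/\sqrt N$.
\end{lemma}

\section{Centralized Algorithm}\label{sec:alg}

Fix $\eps\le1/2$ such that $1/\eps$ is an integer. The algorithm has three further parameters $\eta,\nu,T$. In the \emph{general case} (an arbitrary matroid) we set $\eta=0.485$, $\nu=0.0075$ and $T=3$. In the \emph{uniform case} (a cardinality constraint) we set $\eta=1/e$ and define $\nu,T>0$ by
\begin{equation}\label{eq:params}
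\nu(1+T)=1-2\eta,\qquad \nu\,(T+T^2/2)=1-3\eta/2 .
\end{equation}
Eliminating $T$ gives $\nu^2+(2-3\eta)\nu=(1-2\eta)^2$, so $\nu\approx0.0721$ and $T\approx2.665$. In both cases let
\[
\mu=\eta\one_{[0,1]}+\nu\one_{[0,T]},\quad
\rho=\int_0^T\!\mu(t)\,dt=\eta+\nu T,\quad
\bar\mu=\int_0^T\! t\mu(t)\,dt=\frac{\eta+\nu T^2}2,\quad
\theta=1+\ln\eta .
\]
In the uniform case $\theta=0$, and solving the quadratic gives $\rho=1-\eta-\nu=1/\alpha^*$. In the general case $\rho=0.5075$, $\bar\mu=0.27625$ and $\theta>0.2763$. The parameters satisfy
\begin{equation}\label{eq:conditions}
\rho+\nu\le1-\eta,\qquad \bar\mu+\nu T\le1-\eta,\qquad\text{and, in the general case,}\quad\bar\mu\le\theta .
\end{equation}

Let $V_0$ consist of the $d+1$ elements of largest singleton value, and let $v_0$ be the smallest of these values. If $n\le d$ or $v_0=0$, we keep all elements of positive value and run the algorithm of \citet{CCPV11} in Phase II. So assume $v_0>0$. Some element of $V_0$ survives, hence $v_0\le\OPT_D$ whenever $|D|\le d$.

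In Phase I, an \emph{estimate} of a number $a$ is a number in $[a,a+\eps v_0/k]$. Each of the polynomially many quantities that we estimate is the mean of a random variable with values in $[0,v_0]$. We use the empirical mean of polynomially many samples, increased by $\eps v_0/(2k)$. By Hoeffding's inequality, all estimates are valid with probability at least $1-\eps2^{-n}$. \emph{This event does not involve $D$, and we condition on it from now on.}

\paragraph{The filling routine.} Phase I repeatedly calls a capped fractional greedy algorithm, \Fill{} (Algorithm~\ref{alg:fill}). Its polytope $P'$ is either $P$ or the polytope $\{x\in P:|x|\le k'\}$ of a truncation of $\cM$. A cap whose denominator is zero is read as $+\infty$.

\begin{algorithm}[ht]
\caption{\Fill}\label{alg:fill}
\begin{algorithmic}[1]
\STATE \textbf{Input:} set $X\subseteq V\setminus V_0$, polytope $P'$, nonincreasing map $a:\Rp^V\to\Rp^V$, positive caps
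\STATE $y\gets0$
\LOOP
\STATE Estimate $a_i(y)$ for all $i\in X$; let $\omega_i$ be the smallest estimate of $a_i$ in this call so far
\STATE $C\gets$ the unpicked $i\in X$ such that $y_i$ can be increased without leaving $P'$
\STATE \textbf{if} $C=\emptyset$ \textbf{then return} $y$, $\omega$ and the \emph{score} $\sum_{i\text{ picked}}\hat a_iy_i$
\STATE Pick $i\in C$ with the largest current estimate, and call this estimate $\hat a_i$
\STATE Raise $y_i$ as far as $P'$ and the cap of $i$ allow; if $y_i$ reaches the cap, call $i$ \emph{capped}
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fill}
The output of \Fill{} has the following properties.
\begin{itemize}
\item[(i)] $\omega_i$ is an estimate of $a_i(y)$ for every $i\in X$.
\item[(ii)] At most $k$ picked elements are not capped.
\item[(iii)] If $q\in P'$ is supported on $X$ and $q_i\le y_i$ for all capped $i$, then $\ip{\omega}{q}$ is at most the score.
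\end{itemize}
\end{lemma}
\begin{proof}
Since $a$ is nonincreasing, every estimate of $a_i$ is at least the final $a_i(y)$. Also, $\omega_i$ is at most the last estimate. This proves (i).

Let $r'$ be the rank function of $P'$, and call a set $S$ tight if $y(S)=r'(S)$. Tight sets are closed under union, so at each moment there is a largest tight set $Z$. This set only grows, and $y_i$ can be increased within $P'$ exactly when $i\notin Z$. An uncapped pick gives $i$ positive mass and puts it in $Z$. It therefore increases the integer $y(Z)=r'(Z)\le k$, which proves (ii).

For (iii), fix $\tau\ge0$. Consider the first iteration that picks an element with $\hat a_i\le\tau$, or the last iteration if there is no such pick. Let $y'$ and $Z$ be the vector and the largest tight set at its start. An element with $\omega_i>\tau$ is not in $C$ in this iteration. So it lies in $Z$, or it is already capped and has $q_i\le y'_i$. Thus
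\[
q(\{i:\omega_i>\tau\})\le r'(Z)+y'(V\setminus Z)=|y'|\le y(\{i\text{ picked}:\hat a_i>\tau\}).
\]
Integrating over $\tau$ proves (iii).
\end{proof}

\paragraph{Phase I.} Algorithm~\ref{alg:one} first builds a thin layer $x^0\in\eps P$, together with weights $w$ and a scale $v$. All later values are measured on top of this layer, so we define
\[
G_R(x)=F_R(x^0+x),\qquad G=G_\emptyset,\qquad g(x)=\int_0^T\mu(t)\,\nabla G(tx)\,dt .
\]
The algorithm then alternates between shrinking a point $x$ and refilling it according to $g$. In the general case it does so in the single polytope $P'=P$. In the uniform case it does so in each of the truncations of rank $k'=\lceil j\eps k\rceil$, for $j=0,\dots,1/\eps$.

\begin{algorithm}[ht]
\caption{Phase I}\label{alg:one}
\begin{algorithmic}[1]
\STATE $v\gets v_0$, \ $\delta\gets\eps^2$
\STATE\label{line:layer} $(y,w)\gets\Fill$ on $V\setminus V_0$ and $P$, with $a(y)=(\nabla F)(\eps y)$ and caps $v/(d\hat a_i)$
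\STATE \textbf{if} the score exceeds $6v/\eps$ \textbf{then} double $v$ and go to line~\ref{line:layer}
\STATE $x^0\gets\eps y$, \ $W_0\gets V_0\cup\supp(y)$, \ $W\gets W_0$
\FOR{each polytope $P'$}
\STATE $x\gets0$
\FOR{$\eps^{-4}$ rounds}
\STATE $(y,\omega)\gets\Fill$ on $V\setminus W_0$ and $P'$, with $a(y)=g((1-\delta)x+\delta y)$ and caps $\eps v/(dw_i)$
\STATE $x\gets(1-\delta)x+\delta y$, \ $W\gets W\cup\supp(y)$
\STATE Store the pair $(x,\omega)$, restricted to $\supp(x)$
\ENDFOR
\ENDFOR
\RETURN $W$, $x^0$ and the stored pairs
\end{algorithmic}
\end{algorithm}

\paragraph{Phase II.} For each stored $x$, Algorithm~\ref{alg:two} searches for a part $p$ of $x$ to keep in full and a new vector $y\in[0,1]^{W\setminus D}$. The pair $(p,y)$ ranges over
\[
\cK_x=\begin{cases}
\{(p,y): 0\le p\le x,\ p_{-D}+y\in P\}&\text{in the general case,}\\
\{(p,y): p=x,\ |x|+|y|\le(1+\eps)k\}&\text{in the uniform case.}
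\end{cases}
\]
Define
\[
z(p)=p+\theta(x-p),\qquad b(p)=(x^0+z(p))_{-D},\qquad
\Gamma(p,y)=\eta\int_0^{1-\theta}e^t\,\nabla F(b(p)+ty)\,dt .
\]
The \emph{candidate} of the pair $(p,y)$ is the vector $b(p)+(1-\theta)y$. Let $\bar v=\max_{i\in W\setminus D}f(i)$, so that $v_0\le\bar v\le\OPT_D$. Estimates in Phase II are defined as before, with $\bar v$ in place of $v_0$.

\begin{algorithm}[ht]
\caption{Phase II}\label{alg:two}
\begin{algorithmic}[1]
\FOR{each stored pair $(x,\omega)$}
\STATE Run $(4|W|/\eps)^2$ steps of gradient ascent (Lemma~\ref{lem:ogd}) on $\cK_x$. At the point $(p,y)$ use the direction $(\omega,\hat\Gamma)$, where $\hat\Gamma$ estimates $\Gamma(p,y)$; its entries are at most $2\bar v$
\ENDFOR
\STATE Among the candidates of all iterates, choose a vector $c$ that maximizes $F$ up to an error $\eps\bar v$
\RETURN the rounding of $c/(1+2\eps)$ given by Lemma~\ref{lem:ext}(iv)
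\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithms~\ref{alg:one} and~\ref{alg:two} run in time polynomial in $n$ and $1/\eps$. They form a $(1/\rho+O(\eps))$-approximation against an adaptive adversary, with summary size $O(k/\eps^5+d/\eps^7)$. In particular, the factor is $\alpha^*+O(\eps)$ for cardinality constraints. For general matroids, a small constant $\eps$ gives the factor $1.971$ with summary size $O(k+d)$.
\end{theorem}

\begin{proof}
We begin with the running time and the summary size. Every score is at most $2kv_0$, so $v$ is doubled $O(\log k)$ times. Steps inside $P'$ and projections on $\cK_x$ reduce to submodular minimization and convex programming \citep{GLS88}. Projections can be computed with exponentially small error, which we absorb in the $O(\eps)$ terms.

Let $v$ denote the final scale and let $\bar w=6v/\eps$. In the last execution of line~\ref{line:layer}, the score is at most $\bar w$ and each capped element contributes $v/d$ to it. Lemma~\ref{lem:fill} therefore gives $|W_0|\le d+1+k+6d/\eps$, as well as
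\begin{equation}\label{eq:weights}
w_i\ge\partial_iF(x^0)\ \text{ for all }i\notin V_0,\qquad
\ip wq\le\bar w\ \text{ for all $q\in P$ that vanish on $W_0$.}
\end{equation}
In each later call to \Fill{} we thus have $\ip wy\le\bar w$, while a capped element has $w_iy_i=\eps v/d$. So the call adds at most $k+6d/\eps^2$ elements to $W$. There are $O(\eps^{-5})$ calls, which proves the size bound.

We turn to the approximation factor. The first lemma shows that no set of deletions can do much damage to the stored points.

\begin{lemma}\label{lem:robust}
For every $D$ with $|D|\le d$ we have $v\le\OPT_D$. Moreover, if $x$ is a stored point, $0\le z\le x$ and $R\subseteq V$, then $F_R((x^0+z)_{-D})\ge G_R(z)-2\eps v$.
\end{lemma}
\begin{proof}
Consider any execution of line~\ref{line:layer}, with its current scale $v$. Let $\gamma_i$ be the increase of $F(\eps y)$ when $i$ is picked. By Lemma~\ref{lem:ext}(ii), it equals $1-e^{-\eps y_i}$ times the derivative that $\hat a_i$ estimates. Hence
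\[
\tfrac{\eps}{2}\,y_i\,(\hat a_i-\eps v/k)\ \le\ \gamma_i\ \le\ \eps y_i\hat a_i\ \le\ \eps v/d .
\]
Skipping the picks in $D$ can only increase the gains of the other picks, so
\begin{equation}\label{eq:layer}
F(\eps y_{-D})\ge\sum_{i\notin D}\gamma_i\ge F(\eps y)-\eps v .
\end{equation}
If the score exceeds $6v/\eps$, then $F(\eps y)\ge3v-\eps^2v/2$. In that case Lemma~\ref{lem:ext}(iv) gives $\OPT_D\ge F(\eps y_{-D})\ge2v$. Doubling therefore preserves the invariant $v\le\OPT_D$.

For the second claim, restore the deleted coordinates of $x^0+z$ in two steps. Restoring those of $x^0$ increases $F_R$ by at most $F(x^0)-F(x^0_{-D})\le\eps v$, by Lemma~\ref{lem:ext}(i) and \eqref{eq:layer}. Restoring those of $z$ then adds at most $\sum_{i\in D}w_iz_i$, by \eqref{eq:weights}. The point $x$ is a convex combination of vectors that obey the caps, so $w_iz_i\le\eps v/d$ for each $i$ in its support.
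\end{proof}

Call $q\in P'$ \emph{admissible} if it vanishes on $W_0$ and $w_iq_i\le\eps v/d$ for all $i\in W\setminus W_0$. Note that no cap is imposed outside the summary. The next lemma finds a stored point that is nearly stationary with respect to all admissible vectors.

\begin{lemma}\label{lem:stationary}
For each polytope $P'$, one of the points $x$ stored for $P'$ satisfies $\ip{g(x)}{q-x}\le37\eps v$ for every admissible $q\in P'$.
\end{lemma}
\begin{proof}
The map $g$ is the gradient of the potential
\[
\Phi(x)=\int_0^T\mu(t)\,\frac{G(tx)-G(0)}t\,dt .
\]
By \eqref{eq:weights} and $\rho\le1$, we have $g_i\le w_i$ for $i\notin W_0$. So $\Phi(q)\le\bar w$ and $\ip{g(x)}q\le\bar w$ whenever $x\ge 0$ and $q\in P$ vanishes on $W_0$. Let $x^{(j)}$ be the point after round $j$, with $x^{(0)}=0$. Let $m_j\le\bar w$ be the maximum of $\ip{g(x^{(j)})}q$ over admissible $q$.

By Lemma~\ref{lem:ext}(ii), raising a coordinate by at most $\delta$ multiplies the corresponding entry of $g$ by at least $e^{-T\delta}$. So picking $i$ in round $j$ increases $\Phi((1-\delta)x^{(j-1)}+\delta y)$ by at least $e^{-T\delta}\delta y_i(\hat a_i-\eps v/k)$. All capped elements belong to $W$, so Lemma~\ref{lem:fill} shows that the score of the round is at least $m_j$. Since $T\le3$,
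\begin{equation}\label{eq:gain}
\Phi(x^{(j)})-\Phi((1-\delta)x^{(j-1)})\ \ge\ \delta\,(m_j-3\delta\bar w-\eps v).
\end{equation}
Since $\mu$ is nonincreasing on $\Rp$, a change of variables gives $g((1-\delta)x)\le g(x)/(1-\delta)$. Therefore
\begin{equation}\label{eq:shrink}
\Phi(x^{(j)})-\Phi((1-\delta)x^{(j)})\ \le\ \frac{\delta}{1-\delta}\ip{g(x^{(j)})}{x^{(j)}}\ \le\ \delta\bigl(\ip{g(x^{(j)})}{x^{(j)}}+2\delta\bar w\bigr).
\end{equation}
Subtract \eqref{eq:shrink} from \eqref{eq:gain} and sum over the $\delta^{-2}$ rounds. The left side telescopes to at most $\bar w$. Hence some round has $m_j-\ip{g(x^{(j)})}{x^{(j)}}\le6\delta\bar w+\eps v=37\eps v$.
\end{proof}

The following inequality explains the choice of $\mu$. Its left side is, up to small errors, the value that Phase II can secure.

\begin{lemma}\label{lem:key}
Let $L,R\subseteq V$ and $0\le p\le x$, with $p=x$ in the uniform case. Then $z=p+\theta(x-p)$ satisfies
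\[
\eta\,G(z)+(1-\eta)\,G_R(z)\ \ge\ \rho\,f(L\cup R)+\ip{g(x)}{p-\one_L}.
\]
\end{lemma}
\begin{proof}
Define
\begin{gather*}
A(t)=\int_0^t\ip{\nabla G(sx)}p\,ds,\qquad
H(t)=G_R(0)+\int_0^t\ip{\nabla G_R(sx)}p\,ds,\\
J(t)=\int_0^t\ip{\nabla G_R(sx)}{x-p}\,ds .
\end{gather*}
These functions are nonnegative, nondecreasing and concave, and $G_R(tx)=H(t)+J(t)$. Since $\nabla G\ge\nabla G_R$, we have $A(T)+J(T)\le G(Tx)\le G_R(Tx)$. Hence $A(T)\le H(T)$.

Lemma~\ref{lem:ext}(iii) gives $f(L\cup R)\le H(t)+J(t)+\ip{\nabla G(tx)}{\one_L}$ for all $t$. Integrate this against $\mu$, and use $\ip{g(x)}p=\eta A(1)+\nu A(T)\le\eta A(1)+\nu H(T)$. We get
\begin{equation}\label{eq:integrated}
\rho f(L\cup R)+\ip{g(x)}{p-\one_L}\ \le\ \eta A(1)+\Bigl[\int_0^T\!\mu H\,dt+\nu H(T)\Bigr]+\int_0^T\!\mu J\,dt .
\end{equation}
Let $h_0+h_1t$ be the tangent to $H$ at $t=1$. It lies above $H$, and $h_0,h_1\ge0$. By \eqref{eq:conditions}, the bracket is at most
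\[
(\rho+\nu)h_0+(\bar\mu+\nu T)h_1\le(1-\eta)(h_0+h_1)=(1-\eta)H(1).
\]
In the uniform case $J=0$. In the general case, the tangent $j_0+j_1t$ to $J$ at $t=\theta$ gives in the same way $\int\mu J\le\rho j_0+\bar\mu j_1\le j_0+\theta j_1=J(\theta)$. So in both cases the right side of \eqref{eq:integrated} is at most $\eta A(1)+(1-\eta)H(1)+J(\theta)$.

Finally, consider the path $sp+\min\{s,\theta\}(x-p)$ for $s\in[0,1]$. It leads from $0$ to $z$, and at time $s$ it is below $sx$. Integrating the gradients along it gives $G(z)\ge A(1)+J(\theta)$ and $G_R(z)\ge H(1)+J(\theta)$. The lemma follows.
\end{proof}

Now fix any $D$ with $|D|\le d$ and an optimal solution $O\subseteq V\setminus D$. Let $R=O\cap W$ and $L=O\setminus W$. We claim that there are a stored point $x$ and a vector $p^*$ with
\begin{equation}\label{eq:comparator}
(p^*,\one_R)\in\cK_x\qquad\text{and}\qquad\ip{g(x)}{\one_L-p^*}\le37\eps v .
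\end{equation}
In the general case, take $x$ from Lemma~\ref{lem:stationary} and $p^*$ from Lemma~\ref{lem:exchange}. The vector $q=x-p^*+\one_L$ lies in $P$, and it is admissible because $L\cap W=\emptyset$. In the uniform case, one of the truncations has rank $k'$ with $|L|\le k'\le|L|+\eps k$. Apply Lemma~\ref{lem:stationary} to it with $q=\one_L$, and take $p^*=x$. This proves the claim.

All estimates of Phase II are valid with probability at least $1-\eps$; assume that they are. Apply Lemma~\ref{lem:ogd} with $\xi=(p^*,\one_R)$. Since $|p|+|y|\le 3k$ on $\cK_x$, the estimation errors contribute at most $3\eps\bar v$. So some iterate $(p,y)$ satisfies
\begin{equation}\label{eq:regret}
\ip{g(x)}{p^*-p}+\ip{\Gamma(p,y)}{\one_R-y}\le O(\eps)\,\bar v .
\end{equation}
Write $b=b(p)$, $z=z(p)$, $\Gamma=\Gamma(p,y)$ and $\phi(t)=F(b+ty)$. By Lemma~\ref{lem:ext}(iii), $F_R(b)\le F_R(b+ty)\le\phi(t)+\ip{\nabla F(b+ty)}{\one_R}$. Equivalently,
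\[
\phi(t)+\phi'(t)\ge F_R(b)+\ip{\nabla F(b+ty)}{y-\one_R}.
\]
Multiply by $\eta e^t$ and integrate over $[0,1-\theta]$. Since $\eta e^{1-\theta}=1$, we obtain
\begin{align*}
F(b+(1-\theta)y)&\ge\eta F(b)+(1-\eta)F_R(b)+\ip\Gamma{y-\one_R}\\
&\ge\eta G(z)+(1-\eta)G_R(z)+\ip\Gamma{y-\one_R}-2\eps v&&\text{(Lemma~\ref{lem:robust})}\\
&\ge\rho f(O)+\ip{g(x)}{p-\one_L}+\ip\Gamma{y-\one_R}-2\eps v&&\text{(Lemma~\ref{lem:key})}\\
&\ge(\rho-O(\eps))\OPT_D&&\text{(by \eqref{eq:comparator} and \eqref{eq:regret}).}
\end{align*}
So the chosen candidate $c$ also has $F(c)\ge(\rho-O(\eps))\OPT_D$.

It remains to check the rounding. Every candidate is supported on $W\setminus D$. In the general case it has the form $x^0_{-D}+\theta x_{-D}+(1-\theta)(p_{-D}+y)$, so it lies in $(1+\eps)P$. In the uniform case its coordinates sum to at most $(1+2\eps)k$. In both cases Lemma~\ref{lem:ext}(iv) applies to $c/(1+2\eps)$. Since $F$ is concave along rays, $F(c/(1+2\eps))\ge F(c)/(1+2\eps)$. This proves the theorem.
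\end{proof}

\section{Lower Bounds}\label{sec:lb}

Both lower bounds come from one construction, which turns a pair of functions of two variables into a hard instance. The notation of this section is independent of Section~\ref{sec:alg}, except for the constants $\eta,\nu,T$.

Call a function on a convex domain a \emph{residual} if it is nonincreasing and its gradient is Lipschitz and coordinatewise nondecreasing. We think of it as the value that is still missing. For a rational $\kappa\in(0,1)$, a \emph{$\kappa$-profile} is a pair of residuals $U,\Delta:\Rp^2\to\Rp$, in variables $(t,u)$, such that $C_0:=U(0,0)+\Delta(0,0)>0$ and
\begin{equation}\label{eq:profile}
-\partial_t(U+\Delta)=-\partial_u(U+\Delta)=U\qquad\text{whenever }u=\kappa t .
\end{equation}
Its \emph{loss} $\lambda$ is the minimum of $U(t,u)+e^{-s}\Delta(t,u)$ over all $t,u,s\ge0$ such that
\begin{equation}\label{eq:region}
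\begin{cases}
t+u+\kappa s\le1+\kappa&\text{for uniform matroids,}\\
t\le1\ \text{ and }\ u+\kappa s\le\kappa&\text{for partition matroids.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:lb}
Fix one of the two classes of matroids, a $\kappa$-profile with loss $\lambda$, and $\eps>0$. There is $c_0>0$ such that the following holds for infinitely many $k$, some $d\le k/c_0$, and every multiple $n\ge k/c_0$ of $k$. Suppose that a randomized algorithm makes at most $e^{c_0k}$ value queries in total and keeps at most $c_0n$ elements. Then there are a rank-$k$ matroid of the class on $n$ elements, a monotone submodular $f$, and a fixed set $D$ of $d$ elements such that
\[
\E[f(S_D)]\le(1-\lambda/C_0+\eps)\OPT_D\qquad\text{and}\qquad\OPT_D>0 .
\]
\end{theorem}

\begin{proof}
Let $0<\zeta<\kappa/2$ be a small constant and let $\Lambda=(C_0+1)/\zeta>2$. On the domain
\[
\mathcal D=\{x=(o,t,u)\in\Rp^3: o\le1,\ |x|\le\Lambda+1\}
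\]
define $E_0(x)=(1-o)U(t,u)$ and $E(x)=E_0(x)+\Delta(t,u)$. Both are residuals. The \emph{balanced point} of $x$ is $\bar x=|x|\cdot(0,1,\kappa)/(1+\kappa)$. By \eqref{eq:profile}, the three partial derivatives of $E$ coincide at every balanced point. We first turn this agreement of derivatives into an exact symmetry near the balanced points.

\begin{lemma}\label{lem:smooth}
There are $\delta\in(0,\zeta)$ and a residual $\hat E$ on $\mathcal D$ such that $\hat E-E$ is nonincreasing with values in $[0,\zeta]$, and $\hat E(x)=\hat E(\bar x)$ whenever $\|x-\bar x\|_2\le\delta$.
\end{lemma}
\begin{proof}
The function $\bar E(x)=E(\bar x)$ is a residual. The difference $Z=\bar E-E$ vanishes at balanced points, and so does its gradient. Writing $\ell=\|x-\bar x\|_2$, we thus have $Z=O(\ell^2)$ and $\nabla Z=O(\ell)$. Also $\nabla\ell=O(1)$ and $\nabla^2\ell=O(1/\ell)$ where $\ell>0$.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For a small $\tau>0$ let $\chi(\ell)=\chi_0(\tau\ln(\ell/\tau))$, with $\chi(0)=1$. Then $\chi=1$ for $\ell\le\delta:=\tau e^{-1/\tau}$, and $\chi=0$ for $\ell\ge\tau$. Moreover, $\chi'=O(\tau/\ell)$ and $\chi''=O(\tau/\ell^2)$.

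Let $Y=\chi(\ell)Z$. Its gradient is Lipschitz. By the product rule, there is a constant $c_1$, independent of $\tau$, such that $Y$, $\nabla Y$ and $\nabla^2Y-\chi\nabla^2Z$ are entrywise at most $c_1\tau$ in absolute value (the last one almost everywhere). The matrix $\nabla^2E+\chi\nabla^2Z=(1-\chi)\nabla^2E+\chi\nabla^2\bar E$ has nonnegative entries. Define
\[
\hat E(x)=E(x)+Y(x)+c_1\tau\,(\Lambda+2-|x|)^2 .
\]
On $\mathcal D$, the last term is at least $c_1\tau$, its first derivatives are at most $-2c_1\tau$, and all its second derivatives equal $2c_1\tau$. So $\hat E-E$ is nonnegative and nonincreasing. The Hessian of $\hat E$ has nonnegative entries almost everywhere, so the Lipschitz map $\nabla\hat E$ is nondecreasing. For $\ell\le\delta$ we have $E+Y=\bar E$, so there $\hat E$ depends only on $|x|$. A small enough $\tau$ gives $\hat E-E\le\zeta$ and $\delta<\zeta$.
\end{proof}

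Let $C=\hat E(0)\in[C_0,C_0+\zeta]$ and $\hat\Delta=\hat E-E_0$. The function $\hat\Delta$ is nonincreasing, and $\Delta\le\hat\Delta\le C$.

\medskip\noindent\textbf{The ground set.} Let $\gamma=\delta/(8\Lambda)$ and $M=\lceil16\Lambda/\delta\rceil$. Let $K$ be a large integer such that $K'=\kappa K$ is an integer, and set $k=K+K'$ and $m=\lfloor\zeta K\rfloor$. The ground set consists of $k$ \emph{columns}. Each has $M^2$ \emph{special} elements and $N=n/k-M^2$ \emph{ordinary} elements. We take $c_0\le1/(2M^2)$, so that $N\ge M^2$ and $n\le2kN$. The matroid is either the uniform matroid of rank $k$, or the partition matroid that allows one element per column. All this is known to the algorithm. The following objects are chosen uniformly at random, in order:
\begin{itemize}
\item a set $\Pi$ of $K$ columns;
\item a set $L$ with one ordinary element from each column in $\Pi$;
\item a set $B$ with $M$ special elements from each column outside $\Pi$;
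\item a set $R\subseteq B$ with one element from each column outside $\Pi$.
\end{itemize}
The deleted set $D$ consists of the special elements outside $B$. Its size $d=kM^2-K'M$ is fixed and at most $k/c_0$. The set $L\cup R$ avoids $D$ and is independent in both matroids.

\medskip\noindent\textbf{The objective.} Given a set $S$, let $n_j$ be the number of ordinary elements of $S\setminus L$ in column $j$, and let $\iota_j\in\{0,1\}$ be the number of elements of $S\cap L$ in that column. Let $\varphi(a)=(1-(1-\gamma)^a)/\gamma$. For integers $a\ge0$ we have $\varphi(a)\le\min\{a,1/\gamma\}$; the second bound will stop the algorithm from learning $\Pi$ by querying many elements of one column. Define $x(S)=(o,t,u)$ by
\[
o=\frac1K\sum_{j\in\Pi}\bigl(1-(1-\iota_j)(1-\gamma)^{n_j}\bigr),\qquad
t=\frac{1-\gamma}K\sum_{j\in\Pi}\varphi(n_j),\qquad
u=\frac1K\sum_{j\notin\Pi}\varphi(n_j).
\]
Each coordinate is a monotone submodular function of $S$. Using $\varphi(a+1)=1+(1-\gamma)\varphi(a)$, we get
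\begin{equation}\label{eq:coords}
|x(S)|=\frac1K\sum_{j=1}^k\varphi(n_j+\iota_j)\le\frac{|S|}K,\qquad o\le\frac{|S\cap L|+\gamma|S|}K .
\end{equation}
In particular, $|x(S)|$ does not depend on the random choices. For the special elements, write $a_+=\max\{a,0\}$ and define
\begin{gather*}
\varrho=(|S\cap R|-m)_+,\qquad \sigma=(|S\cap B|-m)_+-\varrho,\\
\beta(S)=\Bigl(1-\frac1{K'}\Bigr)^{\sigma}\Bigl(1-\frac{\varrho}{K'}\Bigr),\qquad
c(S)=\frac{|S\cap D|+\min\{|S\cap B|,m\}}{K'} .
\end{gather*}
Thus the first $m$ elements of $B$ act like elements of $D$, and the first $m$ elements of $R$ act like other elements of $B$. For $|S|\le(\Lambda+1)K$ let
\[
h(S)=C-E_0(x(S))-\beta(S)\,\hat\Delta(x(S))+C\,c(S)+\frac{\zeta|S|}K,\qquad f(S)=\min\{C,h(S)\},
\]
and for larger sets let $f(S)=C$.

\begin{lemma}\label{lem:valid}
The function $f$ is normalized, monotone and submodular. It equals $C$ on $L\cup R$ and on every set with at least $\Lambda K$ elements.
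\end{lemma}
\begin{proof}
We have $h(\emptyset)=0$. Since $E_0+\beta\hat\Delta\le\hat E\le C$, we also have $h(S)\ge\zeta|S|/K$, which is at least $C$ when $|S|\ge\Lambda K$. On $L\cup R$ we have $o=1$ and $\beta=c=m/K'$, so $h\ge C$.

Truncation at a constant preserves monotone submodularity, and all marginals of $f$ vanish on sets of size at least $\Lambda K$. So it suffices to show that the marginals of $h$ are nonnegative and nonincreasing on its domain. We ignore the modular term $\zeta|S|/K$.

Adding a special element increases exactly one of $K'c$, $\sigma$ and $\varrho$ by one, so $\beta$ is nonincreasing. The function $c$ is monotone and submodular. The marginal of an element $i$ in the function $c-\beta$ is
\[
\frac1{K'}\ \text{ if }i\in D,\qquad
\frac{\beta}{K'}\ \text{ if }i\in B\setminus R,\qquad
\frac{(1-1/K')^{\sigma}}{K'}\ \text{ if }i\in R .
\]
To check this, note that $\sigma=\varrho=0$ whenever an element of $B$ increases $c$, and that $\varrho=0$ whenever an element of $R$ increases $\sigma$. Hence $c-\beta$ is monotone and submodular too. For fixed ordinary elements, $h$ is a constant plus $(C-\hat\Delta)c+\hat\Delta(c-\beta)$, so it is monotone and submodular in the special elements.

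The function $-\hat E(x(S))$ is monotone and submodular. Indeed, as $S$ grows, the point $x(S)$ increases and the increment of $x$ caused by a new element decreases, while $-\nabla\hat E$ is nonnegative and nonincreasing. The same holds for $-E_0(x(S))$. For fixed special elements, $h$ is a constant minus $(1-\beta)E_0+\beta\hat E$, so it is monotone and submodular in the ordinary elements.

Finally, the two kinds of elements interact only through the term $-\beta\hat\Delta$. Both $\beta$ and $\hat\Delta$ are nonincreasing, so adding an element of one kind cannot increase the marginal of an element of the other kind.
\end{proof}

So $\OPT_D=C$. Next we show that the algorithm finds little of $L$ and little of $R$. Constants hidden in $\Omega(k)$ may depend on the profile and on $\zeta$, but not on $n$.

\begin{lemma}\label{lem:hidden}
Let $c_0$ be small enough and $k$ large enough. For any fixed random bits of the algorithm, $\E|W\cap L|\le2\zeta K$ and $\Pr[\,|S_D\cap R|>m\,]\le\zeta$.
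\end{lemma}
\begin{proof}
Define $f_1$ like $f$, with $h(S)$ replaced by
\[
C-\hat E\bigl(\overline{x(S)}\bigr)+\frac{C\,|S\cap(B\cup D)|}{K'}+\frac{\zeta|S|}K .
\]
By \eqref{eq:coords}, and since $B\cup D$ is the set of all special elements, $f_1$ does not depend on the random choices. It agrees with $f$ on sets of size at least $\Lambda K$. It also agrees with $f$ on a smaller set $S$ if $|S\cap B|\le m$ and $\|x(S)-\overline{x(S)}\|_2\le\delta$.

Fix $S$ with $|S|<\Lambda K$. Given $\Pi$, both $|S\cap L|$ and $|S\cap B|$ are sums of independent column contributions in $[0,M]$, and both have mean at most $\Lambda K/M\le\delta K/16$. The number $Ku$ is the sum of $K'$ terms sampled without replacement from $k$ fixed numbers in $[0,1/\gamma]$, and the mean of $u$ is the last coordinate of $\overline{x(S)}$. By the inequalities of \citet{Hoe63}, with probability $1-e^{-\Omega(k)}$ we have
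\[
|S\cap B|\le m,\qquad |S\cap L|\le\delta K/8,\qquad |u-\E u|\le\delta/4 .
\]
Then $o\le\delta/4$ by \eqref{eq:coords}. The coordinates of $x(S)-\overline{x(S)}$ sum to zero, so its norm is at most $\delta$. Hence $f(S)=f_1(S)$.

Run Phase I on $f_1$, stopping it if it exceeds its query or size bound. Its queries and its summary $W_1$ (empty if it was stopped) are fixed sets. By a union bound, with probability at least $1-e^{c_0k}e^{-\Omega(k)}\ge1-\zeta$, the run on $f$ receives the same answers and has $W=W_1$. An ordinary element lies in $L$ with probability $K/(kN)$, so $\E|W_1\cap L|\le2c_0K\le\zeta K$. Since $|L|=K$, the first claim follows.

For the second claim, condition on $\Pi$, $L$ and $B$, which fixes $D$. Define $f_2$ like $f$, but with $\varrho$ set to $0$ in the definitions of $\sigma$ and $\beta$. This function does not depend on $R$. It agrees with $f$ on $S$ if $|S|\ge\Lambda K$ or $|S\cap R|\le m$. For a fixed $S$ with $|S|<\Lambda K$, the count $|S\cap R|$ is a sum of independent indicators with mean at most $\Lambda K/M\le\zeta K/16$. So it exceeds $m$ with probability $e^{-\Omega(k)}$. Run both phases on $f_2$ and $D$, stopping them as before. Take a union bound over their queries and their output, which has size at most $k<\Lambda K$. With probability at least $1-\zeta$, the run on $f$ is the same and its output has at most $m$ elements of $R$.
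\end{proof}

We can now bound the value of the output $S=S_D$. Let $x(S)=(o,t,u)$ and $s=|S\cap B|/K'$. Since $S$ is independent and $\varphi(a)\le a$, the triple $(t,u,s)$ satisfies \eqref{eq:region}. Since $S\cap D=\emptyset$, we have $c(S)\le\zeta/\kappa$. If $|S\cap R|\le m$, then $\beta(S)\ge(1-1/K')^{sK'}\ge e^{-s}-\zeta$ for large $K$. In that case
\begin{align*}
f(S)&\le C-(1-o)U(t,u)-e^{-s}\Delta(t,u)+O(\zeta)\\
&\le C-\lambda+C_0\,|W\cap L|/K+O(\zeta),
\end{align*}
where we used \eqref{eq:coords} and $S\subseteq W$. The hidden constants depend only on $C_0$ and $\kappa$. By Lemma~\ref{lem:hidden}, $\E[f(S)]\le C-\lambda+O(\zeta)$, with the expectation over both the instance and the algorithm. Some fixed instance satisfies the same bound. Dividing by $\OPT_D=C\in[C_0,C_0+\zeta]$ and taking $\zeta$ small proves the theorem.
\end{proof}

By taking $n$ to be a large power of $k$, we see that the theorem covers all polynomial-time algorithms with summary size $\mathrm{poly}(k,d)\cdot n^{1-\Omega(1)}$. It remains to choose the profiles.

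\begin{corollary}\label{cor:uniform}
For cardinality constraints and any $\eps>0$, an $(\alpha^*-\eps)$-approximation needs $e^{\Omega(k)}$ value queries or a summary of size $\Omega(n)$. This holds even against an oblivious adversary with $d=O(k)$.
\end{corollary}
\begin{proof}
Let $\eta=1/e$, and let $\nu,T$ be as in \eqref{eq:params}. With $w=t+u$, define
\[
U=\begin{cases}T+1-w&\text{if }w\le T,\\ e^{T-w}&\text{if }w\ge T,\end{cases}
\qquad\qquad\Delta=\tfrac12(T-w)_+^2 .
\]
As functions of $w$, both are convex and nonincreasing with Lipschitz derivatives, and $-(U+\Delta)'=U$. So they form a $\kappa$-profile for every $\kappa$, with $C_0=1+T+T^2/2$. Since $1+\kappa<T$, the loss is the minimum over $w\in[0,1+\kappa]$ of
\[
\psi(w)=T+1-w+\tfrac{\eta}{2}\,e^{(w-1)/\kappa}(T-w)^2 .
\]
This minimum is continuous in $\kappa$, so we may evaluate it at a real $\kappa$ and then use a nearby rational. Take
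\[
\kappa=\frac{\eta(T-1)^2}{2+2\eta(T-1)}\approx0.316,
\]
which gives $\psi'(1)=0$. The second derivative of $\psi$ has the sign of $(T-w)^2-4\kappa(T-w)+2\kappa^2$. It is positive, because $T-w\ge T-1-\kappa>1.3>4\kappa$. Hence $\lambda=\psi(1)=T+\eta(T-1)^2/2$. By \eqref{eq:params},
\[
\nu C_0=\nu(1+T)^2-\nu(T+T^2/2)=(1+T)(1-2\eta)-(1-3\eta/2)=T-2\eta T-\eta/2 .
\]
Adding $\eta C_0$ gives $(\eta+\nu)C_0=\lambda$. Thus $1-\lambda/C_0=1-\eta-\nu=1/\alpha^*$, and Theorem~\ref{thm:lb} applies.
\end{proof}

\begin{corollary}\label{cor:partition}
For partition matroids, a $1.941$-approximation needs $e^{\Omega(k)}$ value queries or a summary of size $\Omega(n)$. This holds even against an oblivious adversary with $d=O(k)$.
\end{corollary}
\begin{proof}
The functions $U=e^{-u}$ and $\Delta=e^{-\kappa t}/\kappa$ form a $\kappa$-profile with $C_0=(1+\kappa)/\kappa$. If $t\le1$ and $u\le\kappa(1-s)$, then
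\[
U+e^{-s}\Delta\ \ge\ e^{-\kappa}\bigl(e^{\kappa s}+e^{-s}/\kappa\bigr)\ \ge\ e^{-\kappa}(1+\kappa)\,\kappa^{-2\kappa/(1+\kappa)},
\]
since the middle expression is convex in $s$ and is minimized at $e^{(1+\kappa)s}=\kappa^{-2}$. For $\kappa=5/9$ we get $\lambda/C_0\ge e^{-5/9}(5/9)^{2/7}>0.485$. The claim follows from Theorem~\ref{thm:lb} and $1/0.515>1.941$.
\end{proof}

We close with a consequence for the two-player problem of \citet{FNSZ23}. The ground set is split between Alice and Bob. Alice sends one message, and Bob outputs a solution. We consider \emph{forwarding} protocols: the message consists of elements and side information, and Bob may output only elements that he holds or has received.

\begin{corollary}\label{cor:players}
Polynomial-time forwarding protocols that send $O_\eps(k)$ elements achieve a factor $\alpha^*+\eps$ for cardinality constraints and $1.971$ for matroids. The factors $\alpha^*-\eps$ and $1.941$, respectively, are impossible in polynomial time even with $\mathrm{poly}(k)$ elements.
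\end{corollary}
\begin{proof}
Alice runs Phase I on her elements with $d=1$. Bob runs Phase II with $D=\emptyset$, after adding his own elements to $W$. The proof of Theorem~\ref{thm:alg} applies, with $L$ the optimal elements that Alice holds but does not send, and $R$ the other optimal elements.

Conversely, a protocol yields a deletion robust algorithm for the instances of Theorem~\ref{thm:lb}. Give Alice the ordinary elements, keep her message and all $O(k)$ special elements, and give Bob the special elements that survive. Now apply Corollaries~\ref{cor:uniform} and~\ref{cor:partition} with $n$ a large power of $k$.
\end{proof}

\section{Conclusion and Future Work}

For monotone objectives, we determined the optimal polynomial-time factor for deletion robust maximization under a cardinality constraint, and located it between $1.941$ and $1.971$ for matroids. Summaries of linear size achieve our upper bounds even against an adaptive adversary. The exact constant for matroids remains open, and so do the thresholds for non-monotone objectives. Our lower bounds use $d=\Theta(k)$ deletions, and it would be interesting to know how the price of robustness behaves when $d$ is much smaller than $k$. For applications, it would also be useful to reduce the dependence of the summary size on $\eps$.

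\end{document}
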